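# A short proof of exact stripe formation for a local/nonlocal functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daneri and Runa proved that periodic stripes are the exact minimizers of a functional in which the 1-perimeter competes with a repulsive kernel of decay $|\zeta|^{-p}$, $p\ge d+2$, near the critical coupling. We give a short, self-contained proof from three elementary lemmas. It treats all box sizes at once and uses no compactness, Γ-convergence, stability analysis or localization to cubes. The same argument proves the lattice version.

## 1. Introduction

### The results

Let $d\ge1$, $p\ge d+2$ and $\tau>0$. Put $\beta=p-d-1$, $\varepsilon=\tau^{1/\beta}$ and $\|\zeta\|=\max_i|\zeta_i|$. We consider kernels $K$ on $\mathbb R^d$ with two properties.

**(K1)** $C_0^{-1}(\|\zeta\|+\varepsilon)^{-p}\le K(\zeta)\le C_0(\|\zeta\|+\varepsilon)^{-p}$.

**(K2)** Integrating $K$ over any $d-1$ coordinates gives the same function $k$, and $k(z)=\int e^{-\alpha|z|}\,d\mu(\alpha)$ for a positive measure $\mu$ on $(0,\infty)$.

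Every family of kernels allowed in [DR19] satisfies these conditions, with $C_0$ independent of $\tau$. The model case is $K(\zeta)=(|\zeta|_1+\varepsilon)^{-p}$.

Let $\mathbb T=\mathbb R/L\mathbb Z$. For $u=\chi_E\in BV(\mathbb T^d;\{0,1\})$, set
$$
D_u(\zeta)=\int_{\mathbb T^d}|u(x+\zeta)-u(x)|\,dx,\qquad \operatorname{Per}_1(u)=\sum_{i=1}^d|\partial_i u|(\mathbb T^d).
$$
With $m=\int_{\mathbb R}|z|k(z)\,dz$, the energy is
$$
\mathcal E(u)=(m-1)\operatorname{Per}_1(u)-\int_{\mathbb R^d}K(\zeta)D_u(\zeta)\,d\zeta .
$$
In the notation of [DR19], $\mathcal E(u)=L^d\mathcal F_{\tau,L}(E)$. Sets of infinite perimeter have energy $+\infty$, and functions equal almost everywhere are identified.

By *stripes of width $h$* we mean a translate of the indicator of $\{x:\lfloor x_i/h\rfloor\text{ is even}\}$, for some $i$. They are defined on $\mathbb T^d$ when $L\in2h\mathbb N$, and their energy per unit volume does not depend on $L$.

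**Theorem 1.** *There are $\tau_0,C>0$, depending only on $d,p,C_0$, such that the following hold for $0<\tau<\tau_0$.*

*(a) Exactly one width $h^*$ minimizes the energy per unit volume of stripes.*

*(b) If $L\in2h^*\mathbb N$, the minimizers of $\mathcal E$ are exactly the stripes of width $h^*$.*

*(c) For every $L>0$ minimizers exist, and every nonconstant minimizer consists of stripes of some width $h$ with $|h-h^*|\le C/L$. Constants are not minimizers when $L\ge2h^*$.*

Part (b) is the main theorem of [DR19], Theorem 1.4. Part (a) is their Theorem 1.1. Part (c) gives their Theorems 1.2 and 1.3 with a threshold independent of $L$. Constants must be allowed in (c), since they are the only minimizers in very small boxes.

For the lattice model, let $L\in\mathbb N$ and $u:(\mathbb Z/L\mathbb Z)^d\to\{0,1\}$. With $|n|$ the Euclidean norm on $\mathbb Z^d$, put
$$
H(u)=J\sum_x\sum_{|n|=1}|u(x+n)-u(x)|-\sum_x\sum_{n\ne0}\frac{|u(x+n)-u(x)|}{|n|^p},
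\qquad J_c=\frac12\sum_{n\neq0}\frac{|n_1|}{|n|^p}.
$$
An integer width is *optimal* if it minimizes the energy per site of stripes.

**Theorem 2.** *There is $J_0=J_0(d,p)<J_c$ such that the following hold for $J_0<J<J_c$. For every $L\in\mathbb N$, every minimizer of $H$ depends on only one coordinate. There is either one optimal width or two consecutive ones. If $L$ is an even multiple of an optimal width, the minimizers are exactly the $L$-periodic stripes of optimal width.*

The last assertion is Theorem 1.5 of [DR19].

### Previous work

Giuliani and Seiringer [GS16] proved that stripes are exact lattice ground states for $p>2d$, building on [GLL11, GLS14]. In the continuum, for $p>2d$, Goldman and Runa [GR19] proved that minimizers converge to stripes as $\tau\to0$. Daneri and Runa [DR19] proved exact minimality for $p\ge d+2$ in both settings. Their proof combines a rigidity theorem at $\tau=0$, compactness, a stability estimate near stripes, and a decomposition of the torus according to the local orientation of the pattern.

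Two later papers extend the result for the model kernel, using the same scheme. Kerschbaum [K21] treats $p$ slightly below $d+2$, and Daneri and Runa [DR25] obtain a threshold uniform over all $L$. Goldman and Merlet [GM19] gave an analytic proof, and a broad generalization, of the rigidity step at $\tau=0$.

Recently Reggiani [R26] proved minimality of lamellae for the isotropic Ohta–Kawasaki and Yukawa energies in dimensions $2\le d\le7$, by a direct Fourier comparison. That result concerns a different perimeter and different kernels, and is not used here.

### What is new

The main contribution is the proof. As in [GR19], we write the energy as a sum of one-dimensional energies along coordinate lines, plus a nonnegative cross term. The difficulty is that the negative one-dimensional optimum might be gained in each of the $d$ directions.

Call a point *active* in direction $i$ if it sees a definite amount of the opposite phase within a bounded distance in that direction. We prove two facts.

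- A line gains energy only at its active points, and at most at the optimal rate (Lemma 2).
- Points active in two directions cost at least a constant times $\log(1/\varepsilon)$ per unit volume in the cross term (Lemma 3).

The theorem then follows by inclusion–exclusion. Both estimates hold on the whole torus for every configuration. They replace all four steps of the earlier scheme.

Two further ideas are borrowed. Lemma 1 is the chessboard estimate of Giuliani, Lebowitz and Lieb [GLL06]. We prove it with a test function instead of reflection positivity, in the spirit of variational arguments such as [M93]. That the cross term controls mixed second differences is an insight of Goldman and Merlet [GM19]. Lemma 3 combines it with a comparison of scales of the kind familiar from [B02].

The proof also gives slightly more than the cited statements. Theorem 1(c) is uniform in $L$ for the whole class (K1)–(K2), with no convergence assumption on the kernels as $\tau\to0$. One-dimensionality of lattice minimizers for every $L$ is, to my knowledge, new.

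Beyond elementary analysis, Theorem 1 uses only the slicing formula [AFP00, §3.11]. Let $u_{i,y}$ be the restriction of $u$ to the line in direction $e_i$ with transverse coordinate $y\in\mathbb T^{d-1}$. Then almost every $u_{i,y}$ has a finite number $N(u_{i,y})$ of jumps, and
$$
\operatorname{Per}_1(u)=\sum_i\int_{\mathbb T^{d-1}}N(u_{i,y})\,dy. \tag{1}
$$
Below, $\asymp$ denotes two-sided bounds with constants depending only on $d,p,C_0$.

## 2. The energy of a line

Integrating (K1) gives
$$
k(z)=\int e^{-\alpha|z|}\,d\mu(\alpha)\asymp(|z|+\varepsilon)^{-\beta-2}. \tag{2}
$$
This is the only property of the kernel used in this section.

A *profile* is a function $v:\mathbb T\to\{0,1\}$ with a finite, necessarily even, number $N$ of jumps. Its energy is
$$
\mathcal E_1(v)=(m-1)N-\int_{\mathbb R}k(z)D_v(z)\,dz .
$$
If $N>0$, the jumps cut $\mathbb T$ into *blocks* $B_1,\dots,B_N$, numbered cyclically from left to right, of lengths $\ell_1,\dots,\ell_N$. Define
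$$
\phi(\ell)=-1+\int\frac{4}{\alpha^2(1+e^{\alpha\ell})}\,d\mu(\alpha).
$$
On $(0,\infty)$ we have $\phi>-1$, $\phi'<0$ and $\phi''>0$.

**Lemma 1.** *Every nonconstant profile satisfies $\mathcal E_1(v)\ge\sum_j\phi(\ell_j)$, with equality if and only if all the $\ell_j$ are equal.*

*Proof.* Fix $\alpha>0$ and put $\sigma=2v-1$. On $H^1(\mathbb T)$ consider
$$
G(\psi)=\int_{\mathbb T}\big[(\psi-\sigma)^2+\alpha^{-2}(\psi')^2\big].
$$
Its unique minimizer is $w=\frac\alpha2e^{-\alpha|\cdot|}*\sigma$, the periodic $C^1$ solution of $w-\alpha^{-2}w''=\sigma$. Integrating by parts and using $1-\sigma(x)\sigma(x')=2|v(x)-v(x')|$, we get
$$
\min G=\int_{\mathbb T}(1-\sigma w)=\alpha\int_{\mathbb R}e^{-\alpha|z|}D_v(z)\,dz. \tag{3}
$$
On the block $B_j$, with midpoint $x_j$, define
$$
\psi(x)=\sigma(x)\left(1-\frac{\cosh(\alpha(x-x_j))}{\cosh(\alpha\ell_j/2)}\right).
$$
This function vanishes at the jumps and solves the same equation inside each block. So $\psi\in H^1(\mathbb T)$, and integration by parts on each block gives
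$$
G(\psi)=\int_{\mathbb T}(1-\sigma\psi)=\frac2\alpha\sum_j\tanh\frac{\alpha\ell_j}2 .
$$
Therefore
$$
\int_{\mathbb R}e^{-\alpha|z|}D_v(z)\,dz\le\frac2{\alpha^2}\sum_j\tanh\frac{\alpha\ell_j}2 .
$$
Equality holds exactly when $\psi=w$, that is, when $\psi$ is $C^1$. At the jump between $B_j$ and $B_{j+1}$, the one-sided slopes have the same sign and moduli $\alpha\tanh(\alpha\ell_j/2)$ and $\alpha\tanh(\alpha\ell_{j+1}/2)$. So equality means that all lengths agree.

Now integrate against $\mu$, using $m=\int2\alpha^{-2}d\mu$ and $1-\tanh(t/2)=2/(1+e^t)$. ∎

**Constants.** For $t\ge0$ we have $\frac12e^{-t}\le(1+e^t)^{-1}\le e^{-t}$. Also
$$
\int\alpha^{-2}e^{-\alpha\ell}\,d\mu(\alpha)=\int_\ell^\infty(z-\ell)k(z)\,dz .
$$
So (2) gives a constant $C_1=C_1(d,p,C_0)\ge1$ with
$$
C_1^{-1}(\ell+\varepsilon)^{-\beta}\le1+\phi(\ell)\le C_1\ell^{-\beta}.
$$
Set
$$
\eta=\tfrac12(4C_1)^{-1/\beta},\qquad \Lambda=12(2C_1)^{1/\beta},\qquad R=\Lambda+\eta,
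$$
and assume from now on that $\varepsilon\le\eta$. Then
$$
\phi\ge3\ \text{ on }(0,\eta],\qquad \phi\le-\tfrac12\ \text{ on }[\Lambda/12,\Lambda/6]. \tag{4}
$$

**The optimal width.** By Lemma 1, equal blocks of length $h$ have energy $\phi(h)/h$ per unit length. This tends to $0$ as $h\to\infty$. By (4) and $\phi>-1$, it attains its minimum $c_*$ at some $h^*$, and
$$
-1/\eta\le c_*\le-3/\Lambda,\qquad \eta<h^*\le\Lambda/3. \tag{5}
$$
The function $g(\rho)=\rho\,\phi(1/\rho)$, with $g(0)=0$, is strictly convex on $[0,\infty)$ because $g''(\rho)=\rho^{-3}\phi''(1/\rho)>0$. Hence $h^*$ is unique.

**The optimal profiles.** By Lemma 1 and Jensen's inequality, $\mathcal E_1(v)\ge Lg(N/L)$. Equality holds exactly when $v$ is constant or has equal blocks. Thus
$$
c_L:=\frac1L\min_v\mathcal E_1(v)=\min_{N\in\{0,2,4,\dots\}}g(N/L).
$$
Since $g$ is strictly convex and minimal at $1/h^*$, every optimal $N$ satisfies
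$$
|N-L/h^*|<2. \tag{6}
$$
We will also need
$$
c_*\le c_L\le\min\{0,\ c_*+2/L\}. \tag{7}
$$
Only the bound by $c_*+2/L$ needs proof. Let $N$ be the largest even integer not exceeding $L/h^*$. Then
$$
Lc_L\le N\phi(h^*)\le(L/h^*-2)\,\phi(h^*)\le Lc_*+2. \tag{8}
$$
The first inequality is trivial if $N=0$, and otherwise follows from $\phi(L/N)\le\phi(h^*)$. The other two use $-1<\phi(h^*)<0$.

**Active points.** The *active set* of a profile is
$$
A(v)=\Big\{x\in\mathbb T:\ \int_0^R|v(x+s)-v(x)|\,ds\ge\eta\Big\}.
$$

**Lemma 2.** *Every profile satisfies $\mathcal E_1(v)\ge c_L\,|A(v)|$.*

*Proof.* If $v$ is constant, both sides vanish. Otherwise write $A=A(v)$, and call a block *short* if its length is less than $\eta$. If $B_{j+1}$ is not short, every point of $B_j$ within distance $\Lambda$ of its right endpoint is active. In that case
$$
|A\cap B_j|\ge\min\{\ell_j,\Lambda\}. \tag{9}
$$

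If all lengths lie in $[\eta,\Lambda]$, then $|A|=L$, and the claim is the definition of $c_L$.

Suppose instead that some length lies outside $[\eta,\Lambda]$. We let each short block pass one unit of energy to its left neighbour. Put $s_j=1$ if $B_j$ is short and $s_j=0$ otherwise, and set
$$
\delta_j=\phi(\ell_j)+|c_*|\,|A\cap B_j|-s_j+s_{j+1}.
$$
There are four cases.

- If $B_j$ is short, then $\delta_j\ge3-1=2$ by (4).
- If $B_j$ is not short and $B_{j+1}$ is short, then $\delta_j\ge-1+1=0$.
- If neither is short and $\ell_j\le\Lambda$, then $\delta_j=\phi(\ell_j)-c_*\ell_j\ge0$ by (9).
- If neither is short and $\ell_j>\Lambda$, then $\delta_j\ge-1+|c_*|\Lambda\ge2$ by (9) and (5).

The first case occurs if some block is short, and the last case occurs if none is. Hence $\sum_j\delta_j\ge2$. The terms $s_j$ cancel in this sum, so Lemma 1 and (7) give
$$
\mathcal E_1(v)\ge c_*|A|+2\ge(c_*+2/L)\,|A|\ge c_L|A|. \qquad ∎
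$$

## 3. The cross term

For $u:\mathbb T^d\to\{0,1\}$ define
$$
\Delta_u(\zeta)=\sum_iD_u(\zeta_ie_i)-D_u(\zeta),\qquad
I(u)=\int_{\mathbb R^d}\frac{\Delta_u(\zeta)}{(\|\zeta\|+\varepsilon)^p}\,d\zeta .
$$
The function $D_u$ is even, and it is subadditive by the triangle inequality. Hence $\Delta_u\ge0$, and for $i\ne j$,
$$
\Delta_u(\zeta)\ge\Delta_u(\zeta_ie_i+\zeta_je_j). \tag{10}
$$
Write $\partial_i^su(x)=u(x+se_i)-u(x)$. For $i\neq j$ we have, pointwise,
$$
|\partial_i^su|\,|\partial_j^tu|\le|\partial_i^s\partial_j^tu|\le|\partial_i^s\partial_j^tu|^2. \tag{11}
$$
The second inequality holds because the mixed difference is an integer. For the first, suppose the product is nonzero at $x$. Replacing $u$ by $1-u$ if necessary, we have $u(x)=0$ and $u(x+se_i)=u(x+te_j)=1$. The mixed difference is then $u(x+se_i+te_j)-2\le-1$.

Put
$$
Q_{ij}(r)=\int_0^r\!\!\int_0^r\|\partial_i^s\partial_j^tu\|_{L^1(\mathbb T^d)}\,ds\,dt .
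$$

**Lemma 3.** *For $i\ne j$, $0<\varepsilon<1$ and every $R\ge1$,*
$$
Q_{ij}(R)\le\frac{2^{p+5}R^4}{\log(1/\varepsilon)}\,I(u).
$$
*If $I(u)=0$, then $u$ depends on only one coordinate.*

*Proof.* We have $D_u(\zeta)=\|u(\cdot+\zeta)-u\|_{L^2}^2$. Expanding the square therefore gives
$$
\begin{aligned}
\|\partial_i^s\partial_j^tu\|_{L^2}^2
&=2D_u(se_i)+2D_u(te_j)-D_u(se_i+te_j)-D_u(se_i-te_j)\\
&=\Delta_u(se_i+te_j)+\Delta_u(se_i-te_j).
\end{aligned}
$$
Together with (10) and (11), this yields
$$
\int_{[-r,r]^d}\Delta_u\ \ge\ r^{d-2}Q_{ij}(r). \tag{12}
$$

Next we compare scales. For $n\in\mathbb N$, telescoping in both directions writes $\partial_i^{ns}\partial_j^{nt}u$ as a sum of $n^2$ translates of $\partial_i^s\partial_j^tu$. A change of variables then gives $Q_{ij}(nr)\le n^4Q_{ij}(r)$. For $0<r\le R$ take $n=\lceil R/r\rceil\le2R/r$. Since $Q_{ij}$ is nondecreasing,
$$
Q_{ij}(r)\ge\Big(\frac r{2R}\Big)^4Q_{ij}(R). \tag{13}
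$$

Finally, $(\|\zeta\|+\varepsilon)^{-p}=p\int_{\|\zeta\|}^\infty(r+\varepsilon)^{-p-1}dr$. By Tonelli's theorem, (12) and (13),
$$
I(u)=p\int_0^\infty\Big(\int_{[-r,r]^d}\Delta_u\Big)\frac{dr}{(r+\varepsilon)^{p+1}}
\ \ge\ \frac{Q_{ij}(R)}{2^{p+5}R^4}\int_\varepsilon^1r^{d+1-p}\,dr. \tag{14}
$$
Because $p\ge d+2$, the last integral is at least $\log(1/\varepsilon)$.

Suppose $I(u)=0$. Then $Q_{ij}(R)=0$ for all $R$. By continuity of translations in $L^1$, we get $\partial_j^t\partial_i^su=0$ for all $s,t$ and all $j\neq i$. So $\partial_i^su$ is a function of $x_i$ alone. By (11), the product $\partial_i^su\cdot\partial_j^tu$ vanishes. Its factors depend on different variables, so one of them vanishes identically. Thus if $\partial_i^su\not\equiv0$ for some $i$ and $s$, then $\partial_j^tu\equiv0$ for all $j\ne i$ and all $t$. ∎

## 4. Proof of Theorem 1

Let
$$
S(u)=\sum_i\int_{\mathbb T^{d-1}}\mathcal E_1(u_{i,y})\,dy .
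$$
By (1), (K2) and Fubini's theorem, and then by (K1),
$$
\mathcal E(u)=S(u)+\int_{\mathbb R^d}K\Delta_u\ \ge\ S(u)+C_0^{-1}I(u). \tag{15}
$$
Define
$$
A_i=\Big\{x\in\mathbb T^d:\int_0^R|\partial_i^su(x)|\,ds\ge\eta\Big\}.
$$
The slices of $A_i$ in direction $e_i$ are the active sets $A(u_{i,y})$. So Lemma 2 gives
$$
S(u)\ge c_L\sum_i|A_i| .
$$
Every integer $n\ge0$ satisfies $n\le1+\binom n2$. Applying this to the number of sets $A_i$ containing a given point,
$$
\sum_i|A_i|\le L^d+\sum_{i<j}|A_i\cap A_j| .
$$
By the definition of $A_i$ and (11),
$$
\eta^2|A_i\cap A_j|\le\int_{\mathbb T^d}\int_0^R\!\!\int_0^R|\partial_i^su|\,|\partial_j^tu|\,ds\,dt\,dx\le Q_{ij}(R).
$$
Since $-1/\eta\le c_L\le0$, these three inequalities and Lemma 3 give
$$
S(u)\ge c_LL^d-\frac{C_2}{\log(1/\varepsilon)}\,I(u),\qquad C_2=d^2\,2^{p+5}R^4\eta^{-3}. \tag{16}
$$

Choose $\tau_0$ so that $\tau<\tau_0$ implies $\varepsilon\le\eta$ and $\log(1/\varepsilon)\ge2C_0C_2$. This choice depends only on $d,p,C_0$. By (15) and (16), for every $L$ and every $u$,
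$$
\boxed{\ \mathcal E(u)\ \ge\ c_LL^d+\frac{I(u)}{2C_0}.\ }
$$

If $u(x)=v(x_i)$, then $\Delta_u=0$ and $\mathcal E(u)=L^{d-1}\mathcal E_1(v)$. So the minimum of $\mathcal E$ is $c_LL^d$, it is attained, and every minimizer has $I(u)=0$. By Lemma 3, the minimizers are exactly the functions $v(x_i)$ with $v$ an optimal profile.

The three assertions now follow from Section 2.

**(a)** Stripes of width $h$ have energy $\phi(h)/h$ per unit volume. This has the unique minimizer $h^*$.

**(b)** If $L/h^*$ is an even integer, (6) forces $N=L/h^*$. The optimal profiles are then exactly those whose blocks all have length $h^*$.

**(c)** If $L\ge2h^*$, then (6) excludes $N=0$. For any $L$, a nonconstant optimal profile has $N\ge2$ blocks of length $h=L/N$. By (6), $L/h^*<N+2\le2N$, so $h<2h^*$. Hence, by (5) and (6),
$$
|h-h^*|=\frac{hh^*}L\,\Big|N-\frac L{h^*}\Big|\le\frac{4(h^*)^2}L\le\frac{\Lambda^2}L. \qquad ∎
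$$

**Remark.** The hypothesis $p\ge d+2$ was used only to bound the last integral in (14). Elsewhere $p>d+1$ suffices, and $C_2$ can be bounded uniformly for $p\in[d+\frac32,d+2]$. For $p=d+2-\gamma$ that integral equals $(1-\varepsilon^\gamma)/\gamma$. This exceeds $2C_0C_2$ if first $\gamma$ and then $\varepsilon$ are taken small. So the proof also gives Kerschbaum's extension [K21] to exponents slightly below $d+2$.

## 5. Proof of Theorem 2

We rewrite $H$ in the form (15) and reuse the lemmas. Extend $u$ to be constant on each cube $x+[0,1)^d$, $x\in\mathbb Z^d$. Put $\tau=2(J_c-J)$, $\varepsilon=\tau^{1/\beta}$, and
$$
\kappa(t)=\sum_{n\in\mathbb Z^{d-1}}(t^2+|n|^2)^{-p/2}\asymp|t|^{-\beta-2}\qquad(t\in\mathbb Z\setminus\{0\}).
$$
Then $2J_c=\sum_{t\ne0}|t|\kappa(t)$, and
$$
H(u)=\sum_i\int\Big[(2J_c-\tau)N(u_{i,y})-\sum_{t\ne0}\kappa(t)D_{u_{i,y}}(t)\Big]dy+\sum_{n\ne0}\frac{\Delta_u(n)}{|n|^p}. \tag{17}
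$$

**Step 1: $\kappa$ is a Laplace transform.** This is known, and we include the computation. For $t,\nu>0$ and $a\ge0$ there is the classical identity
$$
\int_0^\infty s^{\nu-1}e^{-st^2-a^2/(4s)}\,ds=\frac{2^{1-2\nu}\sqrt\pi}{\Gamma(\nu+\frac12)}\int_a^\infty e^{-\alpha t}(\alpha^2-a^2)^{\nu-1/2}\,d\alpha .
$$
For $a>0$, both sides are standard integral representations of $2(a/2t)^\nu K_\nu(at)$, where $K_\nu$ is the modified Bessel function [DLMF, 10.32.8 and 10.32.10]. The case $a=0$ follows by monotone convergence.

In the definition of $\kappa$, insert $b^{-p/2}=\Gamma(p/2)^{-1}\int_0^\infty s^{p/2-1}e^{-sb}\,ds$ and use Poisson's formula
$$
\sum_{n\in\mathbb Z^{d-1}}e^{-s|n|^2}=(\pi/s)^{(d-1)/2}\sum_{n\in\mathbb Z^{d-1}}e^{-\pi^2|n|^2/s}.
$$
The identity above, with $\nu=(p-d+1)/2$ and $a=2\pi|n|$, then gives
$$
\kappa(t)=\int_0^\infty e^{-\alpha|t|}\omega(\alpha)\,d\alpha,\qquad
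\omega(\alpha)=c_{d,p}\sum_{n\in\mathbb Z^{d-1}}\big(\alpha^2-4\pi^2|n|^2\big)_+^{(p-d)/2},
$$
with $c_{d,p}>0$. The density $\omega$ is nonnegative and grows polynomially.

**Step 2: sums become integrals.** Let $\theta(z)=(1-|z|)_+$, so that $\int e^{-\alpha z}\theta(z)\,dz=4\alpha^{-2}\sinh^2(\alpha/2)$. Define
$$
k_1(z)=\int_0^\infty e^{-\alpha|z|}\,\frac{\alpha^2\,\omega(\alpha)}{4\sinh^2(\alpha/2)}\,d\alpha .
$$
Then $\int k_1(z)\theta(z-t)\,dz=\kappa(t)$ for every integer $t\ne0$. This has two consequences.

First, $k_1$ is bounded and decreasing in $|z|$, so $k_1(t+1)\le\kappa(t)\le k_1(t-1)$ for integers $t\ge1$. Hence $k_1(z)\asymp(1+|z|)^{-\beta-2}$.

Second, $\int k_1f=\sum_{t\neq0}\kappa(t)f(t)$ whenever $f\ge0$ is continuous, affine between consecutive integers, and zero at $0$. This applies to $f(z)=|z|$ and to $f=D_{u_{i,y}}$.

For the cross term, computing the overlap of two unit cubes gives
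$$
D_u(\zeta)=\sum_{n\in\mathbb Z^d}D_u(n)\prod_i\theta(\zeta_i-n_i).
$$
The same formula holds for $\Delta_u$, because the integer translates of $\theta$ sum to $1$. On the support of the $n$-th term, $\|\zeta\|+1\ge|n|/\sqrt d$. Since $\Delta_u\ge0$ and $\Delta_u(0)=0$,
$$
\int_{\mathbb R^d}\frac{\Delta_u(\zeta)}{(\|\zeta\|+1)^p}\,d\zeta\le d^{p/2}\sum_{n\ne0}\frac{\Delta_u(n)}{|n|^p}.
$$

Now rescale: put $\tilde u(x)=u(x/\varepsilon)$, $\tilde L=\varepsilon L$ and $k(z)=\varepsilon^{-\beta-2}k_1(z/\varepsilon)$. This $k$ satisfies (2), with constants depending only on $d$ and $p$, and $m=2J_c/\tau$. The bracket in (17) is $\tau$ times the energy $\mathcal E_1$ of the rescaled slice. Since $\varepsilon^{d-1}/\tau=\varepsilon^{2d-p}$, we obtain
$$
\varepsilon^{2d-p}H(u)\ge S(\tilde u)+d^{-p/2}I(\tilde u), \tag{18}
$$
with equality if $u$ depends on only one coordinate.

**Step 3: lattice profiles.** The slices of $\tilde u$ have their jumps in $\varepsilon\mathbb Z$. Redefine $c_{\tilde L}$ as the minimum of $\mathcal E_1/\tilde L$ over such profiles. Redefine $c_*$ as the minimum of $\phi(h)/h$ over $h\in\varepsilon\mathbb N$, and let $h^*$ be a minimizer. These minimizers are $\varepsilon$ times the optimal widths. By strict convexity of $g$, there is either one or two consecutive ones.

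For $\varepsilon\le\eta$ the interval $[\Lambda/12,\Lambda/6]$ meets $\varepsilon\mathbb N$, so (5) still holds. Lemma 1 gives $c_*\le c_{\tilde L}$, and constant profiles give $c_{\tilde L}\le0$. To obtain (7), it remains to justify the first inequality in (8) when $N\ge2$, since $\tilde L/N$ need not lie in $\varepsilon\mathbb N$.

Let $v_0$ have $N$ blocks of length $h^*$ on a circle of length $Nh^*$. Lengthen one block to obtain a lattice profile $v$ of period $\tilde L$. For each $\alpha$, the minimizer $w$ in (3) for $v$ is symmetric about the midpoint of that block. Delete the segment of length $\tilde L-Nh^*$ centred at this midpoint. This turns $v$ into $v_0$, turns $w$ into an $H^1$ function on the shorter circle, and does not increase $G$. By (3),
$$
\int e^{-\alpha|z|}D_{v_0}(z)\,dz\le\int e^{-\alpha|z|}D_v(z)\,dz .
$$
Therefore $\mathcal E_1(v)\le\mathcal E_1(v_0)=N\phi(h^*)$, as required.

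**Step 4: conclusion.** With (5) and (7) established, the proof of Lemma 2 applies unchanged to lattice profiles. Hence (16) holds for $\tilde u$. Combining it with (18), for $\varepsilon$ below a threshold depending only on $d$ and $p$,
$$
\varepsilon^{2d-p}H(u)\ge c_{\tilde L}\tilde L^d+\tfrac12d^{-p/2}I(\tilde u).
$$
Optimal lattice profiles attain the value $c_{\tilde L}\tilde L^d$. By Lemma 3, the minimizers of $H$ are exactly the functions of one coordinate given by these profiles.

If $L$ is an even multiple of an optimal width, then $c_{\tilde L}=c_*<0$. A profile is then optimal exactly when it is nonconstant and both inequalities in
$$
\mathcal E_1(v)\ge\sum_j\phi(\ell_j)\ge c_*\tilde L
$$
are equalities. By Lemma 1, this means that all its blocks have the same length and that this length is optimal. ∎

## References

- **[AFP00]** L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
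- **[B02]** H. Brezis, How to recognize constant functions. Connections with Sobolev spaces, *Russian Math. Surveys* 57 (2002), 693–708.
- **[DLMF]** *NIST Digital Library of Mathematical Functions*, §10.32.
- **[DR19]** S. Daneri, E. Runa, Exact periodic stripes for minimizers of a local/nonlocal interaction functional in general dimension, *Arch. Ration. Mech. Anal.* 231 (2019), 519–589; arXiv:1702.07334.
- **[DR25]** S. Daneri, E. Runa, Periodic striped configurations in the large volume limit, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 26 (2025), 885–918; arXiv:2110.09914.
- **[GLL06]** A. Giuliani, J. L. Lebowitz, E. H. Lieb, Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions, *Phys. Rev. B* 74 (2006), 064420.
- **[GLL11]** A. Giuliani, J. L. Lebowitz, E. H. Lieb, Checkerboards, stripes, and corner energies in spin models with competing interactions, *Phys. Rev. B* 84 (2011), 064205.
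- **[GLS14]** A. Giuliani, E. H. Lieb, R. Seiringer, Formation of stripes and slabs near the ferromagnetic transition, *Comm. Math. Phys.* 331 (2014), 333–350.
- **[GM19]** M. Goldman, B. Merlet, Non-convex functionals penalizing simultaneous oscillations along independent directions: rigidity estimates, arXiv:1905.07905.
- **[GR19]** M. Goldman, E. Runa, On the optimality of stripes in a variational model with non-local interactions, *Calc. Var. Partial Differential Equations* 58 (2019), article 103.
- **[GS16]** A. Giuliani, R. Seiringer, Periodic striped ground states in Ising models with competing interactions, *Comm. Math. Phys.* 347 (2016), 983–1007.
- **[K21]** A. Kerschbaum, Striped patterns for generalized antiferromagnetic functionals with power law kernels of exponent smaller than $d+2$, arXiv:2101.02992.
- **[M93]** S. Müller, Singular perturbations as a selection criterion for periodic minimizing sequences, *Calc. Var. Partial Differential Equations* 1 (1993), 169–204.
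- **[R26]** D. Reggiani, Global minimality of lamellae for isotropic Ohta–Kawasaki and Yukawa energies, arXiv:2610.08485.
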